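# Parameterized Safety and Liveness in Subexponential Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the time needed to verify leader contributor systems, in which one leader and arbitrarily many identical contributors share a read/write register. Reachability and liveness are NP-complete for this model. The known algorithms take time $2^{\Theta(m)}$ on systems of size $m$. Their optimality rested on the exponential time hypothesis, which was refuted in October 2026. We show that both problems can be solved deterministically in time $2^{o(m)}$.

The new satisfiability algorithms do not apply directly, since writing down the order of events in a computation takes $m\log m$ bits. We cut a computation into constantly many stages and describe its parts with a constant number of bits per transition. The descriptions are checked by constraints of very different widths. To solve these, we extend the contraction technique behind the refutation to several scales. We also show that the known $2^{\mathtt C}$ dependence on the number $\mathtt C$ of contributor states is optimal unless CNF-SAT of unbounded width has an exponentially faster algorithm.

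## 1 Introduction

We ask how much time it takes to verify leader contributor systems. In this model [12, 8], a leader thread and an arbitrary number of identical contributor threads communicate by reading and writing a shared register. The reachability problem asks whether the leader can reach a final state. The liveness problem [7] asks whether it can visit final states infinitely often.

The model is a standard abstraction of a server with anonymous clients. Without atomic read-modify-write operations, contributors cannot be counted, and this keeps verification feasible. Reachability and liveness are decidable even for pushdown threads [12, 16, 9]. For finite-state threads, both are NP-complete [8, 7].

Chini, Meyer, and Saivasan [4, 5] set out to find optimal deterministic algorithms for the finite-state case. Let $\mathtt L$, $\mathtt C$, and $\mathtt D$ be the numbers of leader states, contributor states, and data values. They solved both problems in time $2^{\mathtt C}$ and in time $(\mathtt L+\mathtt D)^{O(\mathtt L+\mathtt D)}$, up to polynomial factors. In terms of the size $m$ of the system, the better bound is still $2^{\Theta(m)}$ in the worst case. The exponential time hypothesis (ETH) [13] implied that none of these bounds could be improved substantially.

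ETH has since been refuted [2, 18]. This reopens the basic question of whether parameterized verification needs exponential time. We show that it does not: reachability and liveness can be decided in time $2^{o(m)}$. To our knowledge, no subexponential algorithm was known for either problem.

The result does not follow from the usual encodings into SAT. The new algorithms save a factor of about $\sqrt{\log m}$ in the exponent, while a timestamp for each event costs a factor of $\log m$. Moreover, a read can be served by many different writes, and the leader may traverse its loops again whenever the contributors have made progress.

Our first contribution is a tool for constraint satisfaction. The algorithms behind the refutation tolerate wide constraints, but the widest one determines the saving for the whole instance. We show that constraints can be arranged in layers, each with its own saving. This lets us impose arbitrary tests on the connected components of an unknown subgraph, as long as each component is a small fraction of the graph.

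Our second contribution is a certificate for computations that consists of such tests. We split the run of the leader into stages and each stage into excursions. An excursion is connected in the transition graph, so it is cheap to describe. The difficulty lies in contributors that listen to an excursion without influencing it. We handle them by a pigeonhole argument over time scales.

The algorithm is of theoretical interest only, as its constants are enormous. The size $m$ counts transitions. Section 6 explains why it should not be replaced by $\mathtt C$.

**Related Work.** The closest algorithmic work is by Gaspers [11], who develops the approach of [2]. He solves constraint systems of total width $W$ and maximal width $B$ with $2^{O(W/\sqrt{\log(2+W/B)})}$ operations. The crossing identity and the grid construction in Appendix B come from these two papers. We add the treatment of several scales. All that we use is proved here, so our results do not depend on these preprints.

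Subexponential algorithms have since been found for bounded-width set cover and Hamiltonicity [3, 14] and for several parameterized problems [15]. Strassle and Subercaseaux [19] simulate $t$ nondeterministic Turing machine steps in time $2^{O(t/\sqrt{\log t})}$. This does not help here, since the input alone has $\Theta(m\log m)$ bits. Replacements for ETH are discussed in [17, 1].

From verification, we use the copycat argument of [8]. Our description of cycles follows [7, 5]. The observation that contributors only depend on the chain of strongly connected components along the leader's run underlies the short witnesses of [5]. The pigeonhole argument over scales is in the spirit of Valiant's depth reduction [20].

## 2 Leader Contributor Systems and Constraints

**Leader Contributor Systems.** A system $(D,a^0,P_L,P_C)$ consists of a finite set $D$ of values, an initial value $a^0$, and two finite automata. These are the leader $P_L$ and the contributor $P_C$, with initial states $q_L^0$ and $q_C^0$. Transitions are labeled by writes $!a$, reads $?a$, or $\varepsilon$.

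A configuration consists of a leader state, a memory value, and a state for each contributor. The number of contributors is finite, arbitrary, and fixed along a computation. In each step, one thread takes a transition. A write $!a$ sets the memory to $a$, and a read $?a$ requires that it holds $a$. Computations start with all threads in their initial states and $a^0$ in the memory. The *size* $m$ is the total number of values, states, and transitions.

As in [5], we assume that the leader does not read back its own writes: no path of $P_L$ is labeled $!a\,\varepsilon^*\,?a$. Our proofs also cover every leader without $\varepsilon$-transitions, whether or not it has such paths. Other leaders must first be brought into one of the two forms, which may add transitions.

> **Leader Contributor Reachability (LCR) and Liveness (LCL)**
> **Input:** A leader contributor system and a set $F$ of leader states.
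> **Question (LCR):** Does some computation bring the leader to $F$?
> **Question (LCL):** Is there an infinite computation with the leader in $F$ infinitely often?

**Constraints.** A *constraint* is a truth table over a set of Boolean variables. Its *width* is the number of these variables. A circuit with $O(n)$ gates can be expressed by $O(n)$ constraints of constant width.

Below, $n$ is the size of the instance at hand, and a constant is anything independent of $n$. We assume that $n$ is large compared to all constants, since small instances can be solved by exhaustive search. Factors hidden by $O(\cdot)$ *in an exponent* are absolute. Logarithms are binary.

## 3 Reducing Verification to Control Systems

Our main result is the following.

**Theorem 1.** *For every $\eta>0$, LCR and LCL can be solved deterministically in time $O(2^{\eta m})$.*

All constants are computable from $\eta$. Interleaving the algorithms for $\eta=1,\frac12,\frac13,\dots$ therefore yields one algorithm with running time $2^{o(m)}$.

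A contributor can always be shadowed by copies of itself. Hence a contributor state stays available once it is reached, and so does a value once a contributor has written it. In contrast, a value written by the leader is transient. Control systems isolate this behavior.

A *control system* consists of a directed graph with a start vertex $v_0$, a set of *facts*, and a set of *rules*.

- Each vertex carries the letter $\top$ and at most one further letter.
- An arc may have a fact as its *guard*.
- A rule has at most two facts as *premises*, a letter, and a fact as its *conclusion*.

A configuration $(v,S)$ is a vertex with a set of facts. A step either traverses an arc from $v$ whose guard, if any, lies in $S$, or *fires* a rule. Firing requires that the premises lie in $S$ and that $v$ carries the letter of the rule. It adds the conclusion to $S$. A *run* is a sequence of steps. Rule $r'$ *depends on* rule $r$ if the conclusion of $r$ is a premise of $r'$.

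For liveness we need a side condition. An *order formula* has Boolean variables and real variables, called *timestamps*. It consists of a Boolean circuit and a list of *conditional inequalities* $b\Rightarrow x<y$ or $b\Rightarrow x\le y$, where $b$ is a Boolean variable. A solution satisfies the circuit and all conditional inequalities.

> **Control Reachability (CR)**
> **Input:** A control system, a vertex $v^*$, and an order formula $\Psi$ with a Boolean variable $x_f$ for each fact $f$.
> **Question:** Are there a run from $(v_0,\emptyset)$ to some $(v^*,S)$ and a solution of $\Psi$ with $\{f\mid x_f=1\}\subseteq S$?

The size $n$ of an instance counts vertices, arcs, facts, rules, variables, gates, and inequalities. The next lemma is proved in Appendix A.

**Lemma 2.** *LCR and LCL reduce in polynomial time to a disjunction of instances of CR, each of size $O(m)$.*

Theorem 1 thus follows from the next result, which we prove in Sections 4 and 5.

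**Theorem 3.** *For every $\eta>0$, CR can be solved deterministically in time $O(2^{\eta n})$.*

## 4 Solving Constraints on Several Scales

We develop the tools for checking certificates. Proofs for this section are in Appendix B.

### 4.1 Layers

A *layer of type $(c,\delta)$* is a set of constraints whose widths are at most $\delta n$ each and sum to at most $cn$. We will meet layers of very large total width whose constraints are narrow. They share variables with layers of small total width whose constraints are wide. The following proposition solves such layers together.

**Proposition 4.** *There is a computable function $\varphi$ with $0<\varphi(c,\delta)\le\delta$ and the following property. Let $\delta_0=\eta\le1$, and let $(c_1,\delta_1),\dots,(c_r,\delta_r)$ be constants with*
$$\delta_l\le\varphi(c_1+\dots+c_l,\ \delta_{l-1})\qquad\text{for } l=1,\dots,r.$$
*Then satisfiability of a union of $r$ layers of these types can be decided in time $2^{O(\eta n)}$.*

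The order of quantifiers matters. The total width $c_l$ may depend arbitrarily on the earlier layers. In particular, $O(n)$ constraints of constant width can always be added as a last layer.

### 4.2 Components and Orders

A *component constraint* of degree $\Delta$ lives on an undirected multigraph of maximal degree at most $\Delta$. Each edge has a Boolean variable that tells whether it is *selected*. Each node has a *label* of at most $\Delta$ Boolean variables. The constraint has a constant *bound* $\beta$ and a *test*.

It demands that every connected component formed by the selected edges has at most $\beta n$ nodes and passes the test. The test sees the nodes, selected edges, and labels of the component. It must be computable in time $2^{O(\beta n)}$.

Consider a condition on Boolean variables. It *translates into a layer of type $(c,\delta)$* if, for every $\eta>0$, we can compute in time $2^{O((\eta+\delta)n)}$ at most $2^{\eta n}$ sets of constraints with two properties:

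- Each set consists of a layer of type $(c,\delta)$ and $O(n)$ constraints of constant width.
- An assignment satisfies the condition if and only if it extends to a solution of one of the sets.

**Lemma 5.** *For each $\Delta$ there is a $\gamma=\gamma(\Delta)\ge1$ such that every component constraint of degree $\Delta$, with at most $cn$ nodes and bound $\beta$, translates into a layer of type $(\gamma c,\gamma\beta)$.*

The point is that the total width $\gamma c$ does not depend on $\beta$. Timestamps are a first application.

**Lemma 6.** *There is an absolute constant $\gamma_0$ such that, for all $c$ and $\delta>0$, the solvability of $cn$ conditional inequalities translates into a layer of type $(\gamma_0c,\delta)$.*

## 5 Certifying Runs

We prove Theorem 3. The lemmas of this section are proved in Appendix C.

We first bound the degrees. Replace each vertex $v$ by a directed path through $v$ whose new vertices carry only $\top$. Attach the incoming arcs to distinct vertices before $v$ and the outgoing arcs to distinct vertices after $v$. Likewise, replace each fact $f$ by a chain of copies linked by $\top$-rules. Rules that concluded $f$ now conclude distinct copies before $f$. Premises and guards use distinct copies after $f$. The size stays linear and the answer is unchanged.

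Vertices, arcs, facts, and rules are called *items*. The *incidence graph* $H$ has the items as nodes. It joins each arc to its ends and its guard, and each rule to its premises and its conclusion. Its degree is now at most $3$. Note that letters contribute no edges.

### 5.1 Stages and Excursions

Consider a run in which every firing derives a fact not yet present. An item is *new* in the step that first visits, traverses, derives, or fires it. A step has at most two new items. For a constant $K$, we cut the run into $K$ *stages*, possibly empty, with at most $2n/K$ new items each. Stage $i$ leads from vertex $s_{i-1}$ to vertex $s_i$.

Scan a stage from left to right. When the run is outside an excursion and moves to a new vertex, an *excursion* begins with this *entry arc*. It ends with the first arc, the *exit arc*, that leads to a vertex visited before the excursion. We then call it a *trip*. If the stage ends first, we call it the *tail* of the stage.

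**Lemma 7.**

1. *Whenever stage $i$ is outside an excursion, the current vertex is reachable from $s_{i-1}$, and every visited vertex reaches $s_{i-1}$, along arcs already traversed.*
2. *All arcs used in an excursion are new in it. So are all its vertices, except the source of the entry arc and the target of the exit arc. These new arcs and vertices are connected in $H$.*
3. *We may assume that all new items of a trip are connected in $H$.*

By the first part, the run can repeat outside excursions whatever it has done since the stage began. This behavior is monotone, and timestamps suffice to certify it. Trips are connected and small, so a component constraint can test them.

Tails are harder. The new items of a tail may have components in $H$ that consist only of rules and facts. We call them *passengers*. A passenger needs the letters of the tail in a certain order, but has no edge to the tail. Naming the stage of each passenger would cost $\log K$ bits, which we cannot afford in the layer that tests the tails.

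Instead, we cut tails into much shorter *segments* and check most passengers in a later layer. The few remaining passengers are attached to their tails by guessed edges.

### 5.2 Certificates

Fix constants $R$ and $k_1,\dots,k_R$. Put $t_0=K$ and $t_j=t_{j-1}+4k_j$. The algorithm enumerates the following *advice*:

- vertices $s_0=v_0,s_1,\dots,s_K=v^*$;
- the stages that have a tail, and an arc $e_i$ for each such stage $i$;
- a level $j\in\{1,\dots,R\}$;
- a list of at most $t_j$ segments, each with a *first arc* and a flag *solid* or *light*;
- a set of at most $2n/R$ rules, called *hooks*.

Each segment and each hook is assigned to a stage with a tail. For each such stage $i$, add to $H$ a path from $e_i$ through the hooks of the stage. Call the result $H^+$. A *certificate* for the advice is an assignment that satisfies conditions (C1) to (C6).

**(C1) Units.** Each item is inactive or *active*. An active item has a stage, a timestamp, and a *kind*: base, trip, tail, or passenger. A selected edge of $H^+$ joins active items of equal stage, timestamp, and kind. The components of active items are called *units*. We say that $X$ *precedes* $Y$ if $X$ is active and has a strictly smaller timestamp.

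Each active rule is joined to its conclusion by a selected edge. Each active fact is the conclusion of exactly one active rule. Each premise or guard of an active item is joined to it by a selected edge or precedes it. Finally, $\Psi$ holds, and $f$ is active whenever $x_f=1$.

**(C2) Time.** There are timestamps $z_0<\dots<z_K$. Base and trip items of stage $i$ lie strictly between $z_{i-1}$ and $z_i$. Tail and passenger items of stage $i$ have timestamp $z_i$.

**(C3) Paths.** For each stage $i$, vertex $v$, and letter $a$, there are *claims* $\mathit{from}_i(v)$, $\mathit{to}_i(v)$, and $\mathit{see}_i(a)$. A claim may be active and has a timestamp. Arcs may be flagged as entry or exit. We require:

- An active $\mathit{from}_i(v)$ with $v\ne s_{i-1}$ is preceded by $\mathit{from}_i(u)$ and by the guard, if any, of some arc $(u,v)$.
- An active $\mathit{to}_i(u)$ with $u\ne s_{i-1}$ is preceded by $\mathit{to}_i(v)$ and by the guard, if any, of some arc $(u,v)$.
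- An active $\mathit{see}_i(a)$ is preceded by $\mathit{from}_i(v)$ and $\mathit{to}_i(v)$ for some $v$ that carries $a$.
- A base rule of stage $i$ with letter $a$ is preceded by $\mathit{see}_i(a)$.
- A trip arc $(u,v)$ of stage $i$ is preceded by $\mathit{from}_i(u)$ if flagged as entry, and by $\mathit{to}_i(v)$ if flagged as exit.
- If stage $i$ has a tail, then $e_i=(u,v)$ is a tail item of stage $i$ and is preceded by $\mathit{from}_i(u)$. Otherwise, $\mathit{from}_i(s_i)$ precedes $z_i$.

**(C4) Testing units.** This is a component constraint on $H^+$ of degree $5$ with bound $2/K$. Labels record activity, kind, and flags, but not the stage. Inactive items pass the test.

The *inputs* of a unit are the premises and guards of its items that lie outside the unit. A *run of the unit* starts with the inputs as its facts, uses only arcs and rules of the unit, and derives all facts of the unit. The test depends on the kind:

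- A base or passenger unit contains only facts and rules, and the dependencies among its rules are acyclic.
- A trip unit has a run from the source of one of its entry arcs to the target of one of its exit arcs.
- A tail unit contains exactly one arc $e_i$, but not the source of $e_i$. It has a run that begins with $e_i$, ends in $s_i$, traverses all arcs of the unit, and after its first step visits exactly the vertices of the unit.

For a tail unit, let $G_i$ be the graph of its vertices and its arcs other than $e_i$. A single walk covers $G_i$. Hence its strongly connected components (SCCs) form a chain, with one arc, a *bridge*, between consecutive ones.

The test further checks that the first arcs of the segments of stage $i$ are $e_i$ followed by some of the bridges, in the order of the chain. They cut $G_i$ into one part per segment. The test checks that the parts of solid segments are strongly connected.

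**(C5) Segments.** Each vertex and each rule has a number in $\{1,\dots,t_j\}$. The target of the first arc of the $J$-th segment has number $J$. The two ends of every tail arc that is not a first arc have equal numbers.

A passenger rule has the number of a segment of its stage. This number is at least that of each passenger rule of the same stage on which it depends. If the segment is solid, some tail vertex with the same number carries the letter of the rule.

**(C6) Testing light segments.** Let $H'$ be the graph on the vertices and rules that has an edge for each arc and for each dependency. For each letter $a$ and each $c\in\{1,\dots,t_{j-1}\}$, add a balanced binary tree $T(a,c)$. Its leaves are the vertices that carry $a$ and the rules with letter $a$. Inner tree nodes have numbers as well.

A selected edge of $H'$ joins nodes of equal number. Tail vertices and passenger rules of light segments are *marked*. An edge between two marked rules of equal number must be selected.

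We impose a component constraint on $H'$ of degree $2t_{j-1}+6$ with bound $\beta_j=(2\log k_j+7)/k_j$. Labels record the marks and which incident arcs are tail arcs. A component without marked rules passes the test.

Any other component must have a walk along tail arcs through its marked vertices during which all its marked rules can be placed. Each rule is placed at a vertex that carries its letter, and after the marked rules of the component on which it depends.

Both tests take time exponential only in the size of the component. It suffices to search over the current vertex and the set of items used so far.

### 5.3 Algorithm and Correctness

The following two lemmas hold for all choices of the constants.

**Lemma 8.** *If some advice has a certificate, then the instance of CR is positive.*

**Lemma 9.** *If the instance of CR is positive, then some advice has a certificate.*

*Proof of Theorem 3.* For fixed advice, the conditions consist of two component constraints, $O(Kn)$ conditional inequalities, and a circuit of linear size. The size of the circuit depends on all constants. The number of inequalities depends only on $K$. We choose the constants in the following order.

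1. By Lemma 5, (C4) translates into a layer of type $(c_1,\delta_1)$ with $c_1=\gamma(5)$ and $\delta_1=2c_1/K$. Choose $K$ so that $\delta_1\le\varphi(c_1,\eta)$.
2. By Lemma 6, the inequalities translate into a layer of type $(c_2,\delta_2)$ with $c_2=O(K)$ and $\delta_2=\varphi(c_1+c_2,\delta_1)$.
3. Choose $R$ so that the hooks and their stages can be selected in at most $(eKR/2)^{2n/R}\le2^{\eta n}$ ways.
4. Choose $k_1,\dots,k_R$ in turn. At level $j$, the degree and size of $H'$ are bounded in terms of $t_{j-1}$. So (C6) translates into a layer of type $(c_3,\delta_3)$, where $c_3$ and $\delta_3/\beta_j$ do not depend on $k_j$. Choose $k_j$ so that $\delta_3\le\varphi(c_1+c_2+c_3,\delta_2)$.

All constraints of constant width form a fourth layer. Apart from the hooks, the advice has polynomially many values. Each of the three translations contributes a factor of $2^{\eta n}$. Proposition 4 solves each resulting instance in time $2^{O(\eta n)}$. By Lemmas 8 and 9, we decide CR in time $2^{O(\eta n)}$. Rescaling $\eta$ completes the proof. ∎

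## 6 Dependence on the Contributor

Theorem 1 does not improve the bound $2^{\mathtt C}$ when the leader is much larger than the contributor. Such an improvement would solve another open problem. The refutation of ETH concerns clauses of bounded width. For arbitrary CNF formulas with $n$ variables, no algorithm with a base below $2$ is known, see [3].

**Proposition 10.** *Suppose LCR or LCL can be solved in time $2^{\alpha\mathtt C}\,\mathrm{poly}(m)$. Then, for every $\alpha'>\alpha$, satisfiability of a CNF formula $\phi$ with $n$ variables can be decided in time $2^{\alpha' n}\,\mathrm{poly}(|\phi|)$.*

*Proof.* We use the encoding by sets of equal size known from [6]. Split the variables into blocks of constant size $b$. Give each block $b'=b+O(\log b)$ indices of its own, and encode its assignments by distinct sets of $\lfloor b'/2\rfloor$ of them. For each index $i$, the contributor has a state $p_i$, a transition from $q_C^0$ to $p_i$ that reads $u_i$, and a loop at $p_i$ that writes $w_i$. The initial memory value is none of these values.

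For each block, the leader chooses an assignment and writes $u_i$ for all $i$ in its code. Then, for each clause, it chooses a block and an assignment of that block which satisfies the clause, and reads $w_i$ for all $i$ in its code. No code contains another, so these reads can succeed only for the assignment chosen earlier.

Hence the leader can reach its last state if and only if $\phi$ is satisfiable. For LCL, add a writing loop at this state. We have $\mathtt C=1+b'\lceil n/b\rceil$, and $b'/b$ tends to $1$. ∎

For $b=1$, the system has size $O(|\phi|)$. So Theorem 1 could not hold under ETH.

## 7 Conclusion

We showed that reachability and liveness of leader contributor systems can be decided in time $2^{o(m)}$. The algorithm certifies a run by tests on connected components and solves the resulting constraints layer by layer. The bound $2^{\mathtt C}$ of [4, 5] remains optimal in its own parameter unless CNF-SAT admits a smaller base.

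We leave open whether time $2^{o(\mathtt L+\mathtt C+\mathtt D)}$ is possible for systems with arbitrarily many transitions. We also do not know a subexponential algorithm for pushdown leaders.

## A Proofs of Section 3

### The Control System

For each leader state $q$ there is a vertex $(q,\star)$. There is a vertex $(q,a)$ if $a=a^0$ or if $q$ is an end of a leader transition that reads or writes $a$. Vertex $(q,x)$ carries $x$ and $\top$. The start vertex is $(q_L^0,a^0)$. The facts are the contributor states and a symbol $[a]$ for each value $a$.

There is an arc from each $(q,a)$ to $(q,\star)$. A leader transition from $q$ to $q'$ yields the following arcs.

| Label | Arcs |
|---|---|
| $!a$ | $(q,\star)\to(q',a)$ |
| $?a$ | $(q,a)\to(q',a)$, and $(q,\star)\to(q',\star)$ with guard $[a]$ |
| $\varepsilon$ | $(q,\star)\to(q',\star)$ and $(q,a^0)\to(q',a^0)$ |

We write a rule as premises, letter, and conclusion. There is the rule $(\emptyset,\top,q_C^0)$. A contributor transition from $p$ to $p'$ yields the following rules.

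| Label | Rules |
|---|---|
| $!a$ | $(\{p\},\star,p')$ and $(\{p\},\star,[a])$ |
| $?a$ | $(\{p\},a,p')$ and $(\{p,[a]\},\star,p')$ |
| $\varepsilon$ | $(\{p\},\top,p')$ |

The size is $O(m)$.

**From runs to computations.** Suppose $((q,x),S)$ is reachable. We claim that, for each $N$, some computation ends with the leader in $q$, with at least $N$ contributors in each state of $S$, and with memory $x$ if $x\neq\star$.

We use induction on the run and apply the hypothesis with $2N+1$. If $[a]\in S$, then $S$ contains the source of a write $!a$. When a step uses $[a]$ as a guard or premise, one contributor performs this write. This happens only at $\star$-vertices, where the memory is irrelevant. An arc is then simulated by its leader transition, if it has one. A rule that concludes a state is simulated by moving $N$ contributors, or by adding $N$ idle ones for $q_C^0$. Other rules need no step.

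**From computations to runs.** Cut a finite computation before each write into *periods*. After the opening write, the memory is constant in a period, so steps of different threads commute. We simulate each period so that it ends at a $\star$-vertex and derives all contributor states it visits.

- If a contributor opens the period by writing $a$, we derive $[a]$ and stay at $\star$-vertices.
- If the leader opens it by writing $a$, we move to the corresponding vertex $(q',a)$ and simulate all contributor steps there. By our assumption, the remaining leader steps are all reads of $a$ or all $\varepsilon$-steps. We simulate reads before moving to a $\star$-vertex, and $\varepsilon$-steps afterwards.
- The period before the first write is simulated on the vertices $(q,a^0)$.

### Proof of Lemma 2

By the two simulations, LCR asks whether some $(q,\star)$ with $q\in F$ is reachable. For LCL we distinguish two cases.

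**Finitely many writes.** Call a triple $(q,a,p)$ *quiet* if one of the following holds, using only transitions labeled $\varepsilon$ or $?a$:

- The leader has an infinite path from $q$ that visits $F$ infinitely often.
- The leader has a path from $q$ to $F$, and the contributor has an infinite path from $p$.

This can be checked in polynomial time. A live computation with finitely many writes exists if and only if, for some quiet triple, we can reach $(q,a)$ with fact $p$, or $(q,\star)$ with facts $p$ and $[a]$.

For necessity, consider the moment after the last write, or the start if there is none. If the leader moves infinitely often, take $p=q_C^0$. Otherwise, take the state of a contributor that does. For sufficiency, use the first simulation and, if needed, let one contributor write $a$. Each of these queries is an instance of CR.

**Infinitely many writes.** We look for a reachable $((q,\star),S)$, a set $W$ of arcs, and a set $E$ of contributor transitions, not both empty, such that:

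1. $W$ is empty or forms a strongly connected graph containing $(q,\star)$. This vertex or an end of an arc in $W$ has its leader state in $F$.
2. Each transition in $E$ lies on a cycle in $E$ and has its source in $S$.
3. For each guard $[a]$ in $W$, some transition in $E$ writes $a$.
4. Each value read in $E$ is written in $E$ or carried by an end of an arc in $W$.

Take a live computation with infinitely many writes. Some configuration occurs infinitely often right before a write. So there is a cycle on this configuration that begins with a write and passes $F$. Simulate the prefix and one pass of the cycle. Let $W$ and $E$ consist of the arcs and contributor transitions used for the cycle. Every contributor returns to its state, so all four conditions hold.

Conversely, assume the conditions. Take a closed walk $w$ from $(q,\star)$ that covers $W$. By summing cycles, obtain an integer circulation on $E$ with value greater than $|w|$ on each transition. By the first simulation, we can supply each transition with that many contributors at its source. We describe a round in which each of them takes its transition once.

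The leader follows $w$. Before an arc with guard $[a]$, one writer of $a$ moves. At a vertex $(q',a)$, the memory holds $a$, and all waiting readers of $a$ move. After $w$, each value written in $E$ still has a waiting writer. The writers move one by one, each followed by the waiting readers of its value. Then the $\varepsilon$-transitions are taken.

The round is non-empty, passes $F$, restores the number of contributors in each state, and does not depend on the initial memory. Repeating it gives a live computation.

It remains to express the conditions, for fixed $q$, by an order formula of size $O(m)$. Only strong connectivity is not a plain circuit condition. Consider a directed graph with a set of chosen edges. Declare some nodes to be roots, and give each node three timestamps $\mathit{in}$, $\mathit{out}$, and $\mathit{id}$. We require:

- Each non-root has a chosen edge from a node with smaller $\mathit{in}$, and a chosen edge to a node with smaller $\mathit{out}$.
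- The ends of a chosen edge have equal $\mathit{id}$.
- If the $i$-th node is a root, its $\mathit{id}$ equals $y_i$, where $y_1<y_2<\cdots$ are further timestamps.

Then each node reaches, and is reached from, the unique root with its $\mathit{id}$. So every chosen edge lies on a cycle. Conversely, if every chosen edge lies on a cycle, one root per SCC gives a solution. For $W$, we also require that $(q,\star)$ is a root and that no other root touches a chosen arc. ∎

## B Proofs of Section 4

A *network* consists of nodes and *wires*. A wire is a Boolean variable that joins two distinct nodes. Each node has an integer table over its wires, and its *width* is the number of these wires. The *value* of the network is the sum, over all assignments, of the product of the tables.

*Merging* a set of nodes multiplies their tables and sums out the wires among them. It preserves the value. If the widths sum to $w$, it takes time $2^w\,\mathrm{poly}(n)$. All integers below have polynomially many bits.

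### The Crossing Identity

The following lemma is due to [2], in the form of [11, Lemma 8].

**Lemma 11.** *For $x,y,u,v\in\{0,1\}^\lambda$, we can write $[x=v][y=u]=T_{\rm row}+T_{\rm col}$. Here $T_{\rm row}$ is a sum of at most $12^{\lambda/2}$ products $f(x,y)g(u,v)$, and $T_{\rm col}$ is a sum of at most $12^{\lambda/2}$ products $f(x,u)g(y,v)$. The factors are integer tables computable in time $2^{O(\lambda)}$.*

*Proof.* For single bits, $[x=v][y=u]=T_0+T_1$ with $T_0=[x=u][y=v]$ and $T_1=-(y-x)(v-u)$. Multiply this identity over all coordinates. Let $T_{\rm row}$ collect the terms with at least $\lambda/2$ factors $T_1$, and $T_{\rm col}$ the others.

The functions $y-x,\,1,\,x,\,xy$ are a basis of the integer functions of two bits. As a function of $(x,y)$, $T_{\rm row}$ lies in the span of those products of basis functions that use $y-x$ in at least half of the coordinates. There are at most $\sum_{h\le\lambda/2}\binom\lambda h3^h\le12^{\lambda/2}$ such products. For $T_{\rm col}$, argue in the same way with the basis $[x=u],\,x,\,u,\,xu$. ∎

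### Shrinking Part of a Network

We declare some nodes of a network *active*. A wire is *inner* if both its ends are active. To *rewrite* the network is to compute constantly many networks whose values sum to its value. In each of them, the active nodes are replaced by new active nodes. All other nodes keep their tables and wires. Put $\rho=0.95$.

**Lemma 12.** *For all $c\ge1$ and $0<\delta\le1$ there is a $\delta'\in(0,\delta]$ with the following property. Suppose the active nodes have width at most $\delta'n$ each and at most $cn$ in total, and there are $A$ inner wires. Then the network can be rewritten in time $2^{O(\delta n)}$ so that active nodes have width at most $\delta n$ and there are at most $\rho A+\delta n$ inner wires.*

*Proof.* Let $g$ be a large multiple of $\lceil c/\delta\rceil$. Merge active nodes as long as two of them have total width at most $\delta'n$. Constantly many remain, and $A$ does not grow.

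Place each active node in a uniformly random cell of a $g\times g$ grid. The expected number of wires between two given cells is $2A/g^4$. The expected total width in a cell is at most $cn/g^2$. Moving one node changes each of these quantities by at most its width. By the Efron–Stein inequality, their variances are at most $c\delta'n^2$. For small $\delta'$, Chebyshev's inequality gives a placement in which all of them are within $n/g^5$ of their expectations. We find it by trying all placements.

Merge each cell. Add wires forced to $0$ until any two cells share exactly $\lambda=\lceil2A/g^4+n/g^5\rceil$ wires. Each cell now has width $O(cn/g^2)$.

Two rows and two columns determine a rectangle, and there are at most $g^4/4$ rectangles. Two cells in different rows and columns form a diagonal of exactly one rectangle. In each rectangle, cut the wires of both diagonals. Call the resulting bundles $x,y$ at the upper left and right corners, and $u,v$ at the lower left and right corners. Reconnect them by a node with table $[x=v][y=u]$.

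Apply Lemma 11 to each new node and expand the sums. This gives constantly many networks, in which every rectangle holds $T_{\rm row}$ or $T_{\rm col}$. Fix one of them. By symmetry, assume that at least half of the rectangles hold $T_{\rm row}$.

Split each rectangle node into an upper half with $x,y$ and a lower half with $u,v$. For $T_{\rm row}$, the halves are joined by $\lceil\frac\lambda2\log12\rceil$ wires that encode the index of the product. For $T_{\rm col}$, they are joined by $2\lambda$ wires that copy $x$ and $y$. On average this is at most $2\rho\lambda+1$ wires per rectangle, since $1+\frac14\log12<2\rho$.

Finally, merge each row with the halves attached to it. The merged nodes of a row have total width $O(cn/g)$. The remaining inner wires come from rectangles and from cells in a common column. Their number is at most
$$\frac{g^4}{4}(2\rho\lambda+1)+\frac{g^3}{2}\lambda\ \le\ \rho A+O(cn/g).$$
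The factors hidden here are absolute, so the choice of $g$ gives the claim. ∎

**Lemma 13.** *For all $c\ge1$ and $0<\delta\le1$ there is a $\psi(c,\delta)\in(0,\delta]$ with the following property. Suppose the active nodes have width at most $\psi(c,\delta)n$ each and at most $cn$ in total. Then the network can be rewritten in time $2^{O(\delta n)}$ so that active nodes have width at most $\delta n$ and there are at most $\delta n$ inner wires.*

*Proof.* Choose $t$ with $\rho^tc\le\delta/2$. Put $\theta_t=\delta/40$. Let $\theta_{s-1}$ be the value $\delta'$ that Lemma 12 gives for $c+1$ and $\theta_s$, and set $\psi(c,\delta)=\theta_0$.

Apply Lemma 12 with $\theta_1,\dots,\theta_t$ in turn. After $s$ rounds, there are at most $\rho^sA+\delta n/2$ inner wires, because $\sum_i\rho^i=20$. The other wires are unchanged. So the total active width stays at most $(c+1)n$, and the last round leaves at most $\delta n$ inner wires. ∎

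### Proof of Proposition 4

Turn each constraint into a node. Replace a variable by a path of wires through the constraints that contain it, and let each node check that its copies agree. Sum out variables that occur only once. Widths at most double, and the value of the network is positive if and only if the constraints are satisfiable.

Put $\varphi(c,\delta)=\psi(4c+2,\delta)/2$. We treat the layers in the order $r,\dots,1$. When we reach layer $l$, the layers after it have been replaced by nodes of width at most $\delta_ln$, with at most $\delta_ln$ wires among them. All their other wires lead to layers $1,\dots,l$.

Declare these nodes and those of layer $l$ active. Each has width at most $2\delta_ln$, and their total width is at most $(4(c_1+\dots+c_l)+2)n$. Lemma 13 with $\delta=\delta_{l-1}$ establishes the invariant for $l-1$.

In the end we have constantly many networks with at most $\eta n$ wires each. We evaluate them by exhaustive summation. ∎

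### Proof of Lemma 5

Let $k$ be a large constant. A component with at least $k$ nodes can be partitioned into connected *pieces* with between $k$ and $(\Delta+1)k$ nodes, as in [10]. To see this, root a spanning tree and repeatedly cut off a lowest subtree with at least $k$ nodes. Add the remainder to an adjacent piece.

Choose a node of each piece as its *anchor*. Given the anchor, a *register* of $\gamma k$ bits describes the piece, its labels, and the selection bits of all incident edges. It does so by recording a depth-first traversal, so $\gamma$ depends only on $\Delta$.

If the component constraint holds, the components with at least $k$ nodes can be packed into $g\le2c/\beta+1$ groups of at most $\beta n$ nodes each. We enumerate the anchors and their groups, allowing at most $cn/k$ anchors in total and $\beta n/k$ per group. There are at most $(ekg)^{cn/k}\le2^{\eta n}$ choices if $k$ is large enough. For each choice, we introduce the registers as new variables and impose three kinds of constraints.

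1. The register of each anchor describes a piece and agrees with the actual variables.
2. Each node lies in a described piece, or its component has fewer than $k$ nodes and passes the test.
3. For each group, the union of its pieces is closed under selected edges. Each component in the union has at most $\beta n$ nodes and passes the test.

The first two kinds only involve balls of constant radius, so they have constant width. A constraint of the third kind reads only the registers of its group. These constraints form a layer of type $(\gamma c,\gamma\beta)$, and their tables can be computed in time $2^{O(\gamma\beta n)}$.

In any solution, every component is checked by a constraint of the second or third kind. Conversely, the partition above gives a solution whenever the component constraint holds. ∎

### Proof of Lemma 6

Give each occurrence of a timestamp its own copy, and link the copies of a timestamp by a path of equalities. The equalities and inequalities form a graph of degree at most $3$ on at most $2cn$ nodes. Call an inequality *enabled* if its Boolean variable is true, and treat an equality as two enabled weak inequalities. A solution exists if and only if no directed cycle of enabled inequalities contains a strict one.

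Fix $\beta>0$. Given a solution, sort the nodes by value and cut them into $O(c/\beta)$ consecutive classes, without separating equal values. We can ensure that each class has at most $\beta n$ nodes or is *flat*, meaning that all its values are equal.

We introduce variables for the class number of each node, using odd numbers for flat classes and even numbers for the others. Constraints of constant width demand:

- No enabled inequality leads to a lower class.
- No enabled strict inequality lies inside an odd class.
- An edge is selected exactly if its ends lie in the same even class.

A component constraint with bound $\beta$ demands that no component contains an enabled cycle with a strict inequality. The label of a node is the Boolean variable of its inequality.

A solution of the inequalities satisfies these conditions. Conversely, under these conditions every enabled cycle stays in one class and so contains no strict inequality. Apply Lemma 5 with $\beta=\delta/\gamma(3)$. ∎

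## C Proofs of Section 5

### Proof of Lemma 7

Every visited vertex reaches the current vertex along traversed arcs. This gives Part 1 at the start of the stage. A move outside an excursion leads to a visited vertex and preserves the claim. A trip ends in a vertex visited before the trip. That vertex reaches $s_{i-1}$, and all vertices of the trip reach it. The current vertex is reachable from $s_{i-1}$ along the run itself.

For Part 2, the vertices inside an excursion are new by definition. Each arc of the excursion has such a vertex as an end, so it is new as well. The walk connects them in $H$.

For Part 3, consider the components in $H$ of the new items of a trip, other than the component of the walk. Their facts are not premises or guards in the component of the walk. So we can postpone their rules until just after the trip.

At that point, the current vertex and all vertices of the trip are mutually reachable along traversed arcs. We fire the postponed rules in their original order, walking to the required vertices and finally returning. This adds no new items to the stage and creates no excursion. ∎

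### Proof of Lemma 8

By induction on timestamps, an active claim $\mathit{from}_i(v)$ yields a path from $s_{i-1}$ to $v$ whose guards all precede the claim. Likewise, $\mathit{to}_i(v)$ yields a path from $v$ to $s_{i-1}$, and $\mathit{see}_i(a)$ yields a closed walk from $s_{i-1}$ through a vertex that carries $a$. By (C1), the inputs of a unit precede it.

We build a run by processing the units in the order of their timestamps. When we reach a timestamp in $(z_{i-1},z_i]$, the run is at $s_{i-1}$ and has derived all active facts with smaller timestamps.

For a base unit, fire its rules in an order that respects dependencies, each during the closed walk given by its claim $\mathit{see}_i(a)$. For a trip unit, walk to the source of the entry arc, execute the run of the unit, and walk back from the target of the exit arc.

Now consider timestamp $z_i$. If stage $i$ has no tail, it has no tail or passenger items, and we walk to $s_i$. Otherwise, its only tail unit is the one that contains $e_i$. Each part of $G_i$ is weakly connected and contains the target of its first arc. So by (C5), each vertex of $G_i$ has the number of its segment.

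We assign an SCC of $G_i$ to each passenger rule of the stage. If its segment is solid, we take the segment's part, which carries the required letter by (C5). If the segment is light, we fix a walk for each component in (C6) and take the SCC in which the walk places the rule. This SCC lies in the segment of the rule, since numbers are constant on components of $H'$.

The assignment respects dependencies. For rules in different segments, this follows from (C5). In a solid segment there is only one SCC. In a light segment, dependent rules lie in the same component of $H'$, and the walk places them in order.

Walk to the source of $e_i$ and execute the run of the tail unit. Pause whenever it is about to leave an SCC of $G_i$, and at its end. All arcs of the current SCC have then been traversed, so their guards hold. Move within the SCC to fire the passenger rules assigned to it, and return.

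This is possible because dependent passenger rules of one stage lie in one unit, whose dependencies are acyclic. All their other premises precede $z_i$. We arrive at $s_i$ with all facts of timestamp $z_i$ derived.

The run ends in $s_K=v^*$ with all active facts. By (C1), these include all $f$ with $x_f=1$, and $\Psi$ holds. ∎

### Proof of Lemma 9

Take a solution of $\Psi$ and a matching run, cut into stages and normalized by Lemma 7. Let $s_i$ be the end of stage $i$ and $e_i$ the entry arc of its tail.

**Choosing the scale.** List the SCCs of all tails in the order of the run, and call them *positions*. Consider the passenger rules in the order of firing. Place each at the earliest position of its tail that carries its letter and is not before any passenger rule of that tail on which it depends. Such a position exists: by induction, the position at which the rule actually fired qualifies.

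The *weight* of a position is the number of its vertices plus the number of rules placed there. The total weight is at most $n$.

Let $\Sigma_0$ partition the positions by tails. Let $\Sigma_j$ refine $\Sigma_{j-1}$ into intervals that are single positions or have weight at most $n/k_j$. Isolating the heavier positions takes at most $2k_j$ cuts, and cutting the rest greedily takes at most $2k_j$ more. So $\Sigma_j$ has at most $t_j$ intervals.

There are at most $2n$ pairs of dependent rules inside passengers. Each pair is separated by $\Sigma_j$ but not by $\Sigma_{j-1}$ for at most one $j$. Fix a level $j$ at which this happens for at most $2n/R$ pairs. Call a passenger *bad* if it contains such a pair, and *good* otherwise.

Choose one rule of each bad passenger as a hook. The segments are the intervals of $\Sigma_j$. Single positions are solid, and all other segments are light. This defines the advice.

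**Conditions (C1) to (C4).** The units are the following:

- each rule fired outside excursions, with its conclusion, as a base unit;
- the new items of each trip, as a trip unit;
- each good passenger, as a passenger unit;
- the remaining new items of each tail, as a tail unit.

All other items are inactive. Select all edges of $H^+$ inside these sets, and flag the entry and exit arcs of trips. Each set is connected, by Lemma 7 and thanks to the hooks. Each lies in one stage and so has at most $2n/K$ items. The original run, restricted to a unit, passes the test in (C4).

A base unit gets the number of its step as timestamp, and a trip gets the number of its first step. Place the $z_i$ in increasing order between the steps, with $z_i$ at the end of stage $i$. Tail and passenger units get $z_i$. The inputs of a unit were derived before its step or its excursion began, so they precede it. This gives (C1) and (C2).

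Activate each claim as early as (C3) allows. That is, before the first timestamp and after each timestamp in use, activate one by one the claims that have become justified, all before the next timestamp in use.

By Part 1 of Lemma 7, the paths needed by a base rule, an entry arc, or an exit arc use only arcs traversed before that step or excursion. Their guards precede the unit, so the required claims precede it too. The same holds for $\mathit{from}_i(s_i)$ in a stage without a tail. This gives (C3).

**Conditions (C5) and (C6).** Give each tail vertex and each rule of a good passenger the number of its segment. Then (C5) holds.

Number the intervals of $\Sigma_{j-1}$ by $c=1,2,\dots$. If a letter $a$ occurs in interval $c$, fix a vertex $x(a,c)$ that carries $a$ at the first such position of $c$.

In $H'$, select the tail arcs inside light segments and the dependencies between marked rules of the same segment. Now let $r$ be a marked rule that depends on no marked rule of its own segment. Let $a$ be its letter and $c$ its interval.

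The passenger of $r$ is good. So all rules of that passenger on which $r$ depends are placed before interval $c$. Since $r$ was placed as early as possible, it lies at the position of $x(a,c)$. Select the path from $r$ to $x(a,c)$ in $T(a,c)$, and give its inner nodes the number of the segment.

Each tree $T(a,c)$ is used only by the segment of $x(a,c)$. Hence each light segment forms one component with its marked rules and some tree nodes, and all other nodes are isolated. The component passes the test: walk through its positions in order, and tour each SCC to place its rules.

It remains to bound the size of such a component. It has at most $n/k_j$ vertices and rules. These give at most $2n/k_j$ leaves, in trees $T(a,c)$ for a single $c$. For this $c$, all trees together have at most $2n$ leaves.

Build each tree by pairing consecutive nodes level by level. A tree with $d$ leaves then has at most $2d/2^h$ nodes above level $h$. Each leaf has at most $h$ ancestors on levels $1,\dots,h$. For $h=\lceil\log k_j\rceil$, the component therefore has at most
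$$\frac n{k_j}+\frac{2hn}{k_j}+\frac{4n}{2^h}\ \le\ \beta_jn$$
nodes. This gives (C6). ∎
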